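\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fs}{\mathfrak{s}}
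\newcommand{\dd}{\mathrm{d}}
\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Stable objects and special Lagrangians for products of projective lines: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan recently found a family of non-geometric Bridgeland stability conditions on the
wrapped Fukaya category mirror to $(\bP^1)^n$, all of whose stable objects are special
Lagrangian. We give a short proof of this theorem for the whole family. The main step
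multiplies an arbitrary stability condition on a smooth projective variety by an algebraic
one on $\bP^1$. The semistable objects of the product are written down directly, and
Harder--Narasimhan filtrations are obtained by interleaving two given filtrations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

A conjecture of Joyce \cite{Joyce}, which grew out of the work of Thomas and Yau \cite{TY},
predicts that the holomorphic volume form of a Calabi--Yau manifold determines a Bridgeland
stability condition \cite{Bri07} on its Fukaya category. Central charges should be periods,
and semistable objects should be represented by possibly singular special Lagrangians.
The same is expected for the Landau--Ginzburg mirror $((\bC^\times)^n,W)$ of a toric Fano
manifold, with the volume form $e^W\dd\log z_1\wedge\cdots\wedge\dd\log z_n$.

This note concerns the mirror of $(\bP^1)^n$. Give $\bC^\times\cong T^*S^1$ its standard
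symplectic form and one stop at each end. Let $\omega_n$ and $\fs_n$ be the product form and
the product stop on $(\bC^\times)^n$, and let
$$
\cF_n\coloneqq H^0\Tw\cW((\bC^\times)^n,\fs_n)
$$
be the derived partially wrapped Fukaya category \cite{GPS}. Mirror symmetry identifies
$\cF_n$ with $\Db((\bP^1)^n)$; see Section~\ref{subsec:HMS}, which also fixes our conventions
on representatives and periods. The case $n=1$ is due to Haiden, Katzarkov, and Kontsevich.

\begin{thm}[{\cite[Theorems~5.2 and 6.3]{HKK}}]\label{thm:HKK}
For $a\in\bC$, put $\Omega_a\coloneqq\exp(z+e^a/z)\,\dd z/z$. There are stability conditions
$\sigma_a$ on $\cF_1$ such that $(a,c)\mapsto\sigma_a\cdot c$ is an isomorphism
$\bC^2\to\Stab\cF_1$, and:
\begin{enumerate}[label=(\roman*)]
\item The central charge of $\sigma_a$ is $\bL\mapsto\int_{[\bL]}\Omega_a$.
\item Each $\sigma_a$-stable object of phase $\phi$ is represented, up to isotopy, by a curve
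$\gamma$ of finite $|\Omega_a|$-length with
$\Omega_a(\dot\gamma)\in\bR_{>0}\,e^{\sqrt{-1}\pi\phi}$ at every point.
\end{enumerate}
\end{thm}

A stability condition on $\cF_1\cong\Db(\bP^1)$ is called \emph{geometric} if all line bundles
and skyscraper sheaves are stable, and \emph{algebraic} otherwise. Set
$$
\cS_n\coloneqq\{\ba=(a_1,\ldots,a_n)\in\bC^n:
\sigma_{a_i}\text{ is geometric for at most one }i\}
$$
and
$$
\Omega_{\ba,c}\coloneqq
\exp\left(c+\sum_{i=1}^n\left(z_i+\frac{e^{a_i}}{z_i}\right)\right)
\frac{\dd z_1}{z_1}\wedge\cdots\wedge\frac{\dd z_n}{z_n}.
$$
Our purpose is to give a short proof of the following theorem of Fan.

\begin{thm}[{\cite[Theorems~1.3 and 3.9]{Fan}}]\label{thm:main}
The set $\cS_n\subseteq\bC^n$ is a connected submanifold with boundary, of full dimension,
and there is an embedding
$$
\cS_n\times\bC\hookrightarrow\Stab\cF_n;\qquad(\ba,c)\mapsto\sigma_{\ba,c}
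$$
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item The central charge of $\sigma_{\ba,c}$ is $\bL\mapsto\int_{[\bL]}\Omega_{\ba,c}$.
\item Each $\sigma_{\ba,c}$-stable object is represented, up to isotopy, by a special
Lagrangian of $((\bC^\times)^n,\omega_n,\Omega_{\ba,c})$.
\end{enumerate}
\end{thm}

A product of special Lagrangian curves is special Lagrangian. The task is therefore to
construct stability conditions whose stable objects are all products. The first notion below
is from \cite[Definition~1.6]{Fan}.

\begin{defn}\label{defn:product}
Let $X_1,\ldots,X_n$ be smooth projective varieties and let $\sigma_i\in\Stab\Db(X_i)$. We say
that $\sigma\in\Stab\Db(X_1\times\cdots\times X_n)$ is of \emph{product-type} with factors
$\sigma_1,\ldots,\sigma_n$ if:
\begin{enumerate}[label=(\roman*)]
\item $Z_\sigma(E_1\boxtimes\cdots\boxtimes E_n)=\prod_iZ_{\sigma_i}(E_i)$ for all
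$E_i\in\Db(X_i)$.
\item Every product $E_1\boxtimes\cdots\boxtimes E_n$ of $\sigma_i$-stable objects is
$\sigma$-stable, and its phase is the sum of the phases of the $E_i$.
\end{enumerate}
If $\sigma$ has no other stable objects, we call it a \emph{split product} of
$\sigma_1,\ldots,\sigma_n$.
\end{defn}

We obtain Theorem~\ref{thm:main} by applying the next statement $n-1$ times.

\begin{thm}\label{thm:step}
Let $X$ be a smooth complex projective variety. Any $\tau\in\Stab\Db(X)$ and any algebraic
$\sigma\in\Stab\Db(\bP^1)$ have a split product on $\Db(X\times\bP^1)$.
\end{thm}

Here is the idea. Up to shift, $\sigma$ has just two stable objects, $F_0=\cO(k)[1]$ and
$F_1=\cO(k+1)$, and their phases satisfy $\theta_0\leq\theta_1$. An object on $X\times\bP^1$
is an extension of some $A\boxtimes F_0$ by some $B\boxtimes F_1$, and the extension class is a
pair of morphisms $A\to B$. Nonzero morphisms between $\tau$-semistable objects never lower
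the phase. Hence the Harder--Narasimhan filtrations of $A$ and $B$, with phases translated by
$\theta_0$ and $\theta_1$, can be merged into one.

\begin{rmk}
The proof in \cite[Section~3.1]{Fan} goes through hearts of t-structures and has two cases.
If all factors are algebraic, it uses Macr\`i's construction \cite{Macri} for $2^n$ suitably
shifted line bundles. If one factor is geometric, it glues hearts and invokes a
Harder--Narasimhan criterion of Collins and Polishchuk \cite{CP}. This takes one case analysis
on an explicit list of generators to check that the hearts glue, and a second one to classify
the stable objects. The support property is then deduced from the classification.

Our argument constructs no heart and uses neither \cite{Macri} nor \cite{CP}. It needs no
information about $\tau$ beyond the axioms, so the two cases and the lists of generators
disappear, and a single vanishing \eqref{eq:key} replaces the Hom computations. The results on
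$\bP^1$ and on mirror symmetry that we quote are those used by Fan, and the final passage to
special Lagrangians follows \cite[Section~3.2]{Fan}. We do not revisit the separate results of
\cite[Section~4]{Fan} on products of two geometric stability conditions.
\end{rmk}

\begin{rmk}
Exchanging adjacent factors of a filtration when their extension splits is a known device.
Fan uses it, with a reference to Li \cite[Lemma~2.4]{Li}, to classify stable objects once the
stability condition has been constructed. Our observation is that it already proves existence,
and that the classification is then immediate. When $X$ is a point, our slicing is the one
written down by Okada \cite[Proposition~3.3]{Okada}, following Gorodentsev, Kuleshov, and
Rudakov \cite{GKR}, who also work with rearranged filtrations. In general it is a glued
stability condition in the sense of \cite{CP}. Related descriptions of glued stability
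conditions by their components appear in \cite{Kawatani} and \cite[Section~3]{HLJR}. The
existence of the glued stability condition, with the support property, can also be deduced from
the general criterion of Evangelatos and Haiden \cite{EH}, which builds on \cite{CP}. None of
these gluing results is used below.
\end{rmk}

\section{Preliminaries.}

Section~\ref{subsec:HMS} states the mirror equivalence. Section~\ref{subsec:BSC} collects the
standard facts on stability conditions and on $\Db(X\times\bP^1)$ that we need.
We work over $\bC$.

\subsection{Mirror symmetry for \texorpdfstring{$(\bP^1)^n$}{products of projective lines}.}
\label{subsec:HMS}
By \cite[Example~1.22]{GPS}, there is an equivalence $\Mir_1\colon\Db(\bP^1)\to\cF_1$, defined
at the $A_\infty$-level. By \cite[Theorem~1.5 and Corollary~1.18]{GPS}, the K\"unneth functor
$\cW(\bC^\times,\fs_1)^{\otimes n}\to\cW((\bC^\times)^n,\fs_n)$ is fully faithful and its image
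generates. It sends $(L_1,\ldots,L_n)$ to the \emph{cylindrization} of
$L_1\times\cdots\times L_n$, a Lagrangian isotopic to this product. Finally, $\boxtimes$ induces
an equivalence $\Perf(\bP^1)^{\otimes n}\cong\Perf((\bP^1)^n)$ by \cite[Theorem~1.2]{BZFN}.
Composing these gives an equivalence
$$
\Mir_n\colon\Db((\bP^1)^n)\xrightarrow{\ \sim\ }\cF_n
$$
such that, if $\Mir_1(E_i)$ is represented by $L_i$ for each $i$, then
$\Mir_n(E_1\boxtimes\cdots\boxtimes E_n)$ is represented by the cylindrization of
$L_1\times\cdots\times L_n$. We use $\Mir_n$ to identify the two stability spaces.

Our conventions are those of \cite{Fan}. Lagrangians are graded and may carry local systems.
An object is \emph{represented up to isotopy} by $L$ if it is isomorphic to a brane whose
underlying Lagrangian is isotopic to $L$. In a period $\int_{[\bL]}\Omega$, the ends of the
cycle run into the region where $\Omega$ decays. The class $[\bL]$ is additive in exact
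triangles and unchanged by isotopy, in particular by cylindrization.

\subsection{Stability conditions.}\label{subsec:BSC}

\subsubsection{Definition and basic properties.}
For full subcategories $\cA,\cB$ of a triangulated category, let $\cA*\cB$ consist of the
objects $E$ that fit into an exact triangle $A\to E\to B\to A[1]$ with $A\in\cA$ and $B\in\cB$.
The operation $*$ is associative by the octahedral axiom. A triangle with zero connecting map
splits, so
\begin{equation}\label{eq:swap}
\Hom(\cB,\cA[1])=0\quad\Longrightarrow\quad\cA*\cB\subseteq\cB*\cA.
\end{equation}

Let $X$ be a smooth projective variety, let $N(X)$ be its numerical Grothendieck group, and
choose any norm on $N(X)\otimes\bR$.

\begin{defn}[\cite{Bri07}]\label{defn:stab}
A \emph{stability condition} on $\Db(X)$ is a pair $\sigma=(Z,\cP)$, where
$Z\colon N(X)\to\bC$ is a homomorphism and the $\cP(\phi)$, $\phi\in\bR$, are full additive
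subcategories, such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\cP(\phi+1)=\cP(\phi)[1]$.
\item\label{S2} $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$.
\item\label{S3} Each object lies in $\cP(\phi_1)*\cdots*\cP(\phi_r)$ for some
$\phi_1>\cdots>\phi_r$.
\item\label{S4} There is $C>0$ such that, for all $\phi$ and all nonzero $E\in\cP(\phi)$, we have
$Z(E)\in\bR_{>0}\,e^{\sqrt{-1}\pi\phi}$ and $|Z(E)|\geq C\|E\|$ (the support property).
\end{enumerate}
\end{defn}

The filtration in \ref{S3}, with zero factors omitted, is unique; it is the Harder--Narasimhan
(HN) filtration. Each $\cP(\phi)$ is an extension-closed abelian category, whose short exact
sequences are the exact triangles with all three terms in $\cP(\phi)$
\cite[Section~5]{Bri07}. It has finite length by \ref{S4}. Its simple objects are the
\emph{stable} objects of phase $\phi$.

The set $\Stab\Db(X)$ of stability conditions carries the coarsest topology for which $Z$ and
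$\cP$ vary continuously. Here the distance between $\cP$ and $\cP'$ is
\cite[Lemma~6.1]{Bri07}
$$
d(\cP,\cP')=\inf\{\epsilon\geq0:
\cP(\phi)\subseteq\cP'([\phi-\epsilon,\phi+\epsilon])\text{ for all }\phi\},
$$
where $\cP'(I)$ is the extension closure of the $\cP'(\psi)$ with $\psi\in I$. The locus where a
given object $E$ is stable is open.\footnote{This is standard; cf.\
\cite[Proposition~9.4]{Bri08}. Let $E$ be $\sigma$-stable of phase $\phi$ but not
$\sigma'$-stable, with $d(\cP,\cP')<\epsilon<1/6$. Then $E$ is an extension of two nonzero
objects of $\cP'([\phi-\epsilon,\phi+\epsilon])\subseteq\cP([\phi-2\epsilon,\phi+2\epsilon])$.
Their $\sigma$-HN factors satisfy $|Z|\leq2|Z(E)|$, so by \ref{S4} their classes lie in a finite
set independent of $\sigma'$. For small $\epsilon$ these factors must all have phase $\phi$,
which contradicts the simplicity of $E$.}
On this locus we have the continuous function
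$$
\ell_\sigma(E)\coloneqq\log|Z_\sigma(E)|+\sqrt{-1}\pi\,\phi_\sigma(E),
$$
where $\phi_\sigma(E)$ is the phase. For $c\in\bC$, the stability condition $\sigma\cdot c$ has
the same stable objects as $\sigma$, with $\ell_{\sigma\cdot c}=\ell_\sigma+c$; its central
charge is $e^cZ_\sigma$.

\subsubsection{Stability conditions on \texorpdfstring{$\bP^1$}{the projective line}.}
For $k\in\bZ$, let $U_k\subseteq\bC$ be the open set of those $a$ for which $\cO(k)$ and
$\cO(k+1)$ are both $\sigma_a$-stable. On $U_k$ put
$$
w_k(a)\coloneqq\ell_{\sigma_a}(\cO(k+1))-\ell_{\sigma_a}(\cO(k)).
$$
Since $a$ is a coordinate on $\Stab\Db(\bP^1)/\bC$, Okada's classification reads as follows.

\begin{thm}[{\cite[Theorem~1.2, Proposition~3.3, Lemma~4.2]{Okada}}]\label{thm:Okada}
The sets $U_k$ cover $\bC$, and $w_k$ maps $U_k$ homeomorphically onto the open upper
half-plane. Let $a\in U_k$.
\begin{enumerate}[label=(\alph*)]
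\item If $\Imag w_k(a)<\pi$, then $\sigma_a$ is geometric, and its stable objects are the shifts
of line bundles and skyscraper sheaves.
\item If $\Imag w_k(a)\geq\pi$, then $\sigma_a$ is algebraic, and its stable objects are the
shifts of $\cO(k)$ and $\cO(k+1)$.
\end{enumerate}
\end{thm}

\subsubsection{The semiorthogonal decomposition of
\texorpdfstring{$X\times\bP^1$}{a product with the projective line}.}\label{subsubsec:SOD}
Fix $k\in\bZ$, and set $F_0=\cO(k)[1]$ and $F_1=\cO(k+1)$. By \cite[Theorem~2.6]{Orlov}, the
functors $-\boxtimes F_j$ are fully faithful, and
$$
\Db(X\times\bP^1)=\langle\Db(X)\boxtimes F_0,\ \Db(X)\boxtimes F_1\rangle.
$$
Thus there are exact functors $p_0,p_1\colon\Db(X\times\bP^1)\to\Db(X)$, with
$p_j(A\boxtimes F_j)\cong A$ and $p_{1-j}(A\boxtimes F_j)=0$, and for every $E$ an exact triangle
\begin{equation}\label{eq:triangle}
p_1E\boxtimes F_1\to E\to p_0E\boxtimes F_0\to p_1E\boxtimes F_1[1].
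\end{equation}
The pair $(p_0,p_1)$ identifies $N(X\times\bP^1)$ with $N(X)^{\oplus2}$. For $A,B\in\Db(X)$, the
K\"unneth formula gives
\begin{equation}\label{eq:Kunneth}
\Hom(B\boxtimes F_1,A\boxtimes F_0)=0,\qquad
\Hom(A\boxtimes F_0,B\boxtimes F_1[1])\cong\Hom(A,B)^{\oplus2}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}.}

We construct the stability conditions in Section~\ref{subsec:AG} and pass to the mirror in
Section~\ref{subsec:SG}.

\subsection{Construction of split products.}\label{subsec:AG}
We begin by adjoining a single algebraic factor.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Write $\tau=(Z_\tau,\cQ)$. By Theorem~\ref{thm:Okada}(b), there is $k\in\bZ$ such that the
$\sigma$-stable objects are the shifts of $F_0=\cO(k)[1]$ and $F_1=\cO(k+1)$, and the phases
$\theta_j$ of $F_j$ satisfy $\theta_0\leq\theta_1$. Put
$\cP_j(\phi)\coloneqq\cQ(\phi-\theta_j)\boxtimes F_j$ and define
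\begin{align*}
\cP(\phi)&\coloneqq\cP_1(\phi)*\cP_0(\phi)
=\{E:p_jE\in\cQ(\phi-\theta_j)\text{ for }j=0,1\},\\
Z(E)&\coloneqq Z_\tau(p_0E)\,Z_\sigma(F_0)+Z_\tau(p_1E)\,Z_\sigma(F_1).
\end{align*}
The classes of $F_0$ and $F_1$ form a basis of $K_0(\bP^1)$, so $Z$ satisfies
Definition~\ref{defn:product}(i). The categories $\cP(\phi)$ are additive and satisfy \ref{S1}.
If $\phi>\psi$, then $\phi-\theta_0>\psi-\theta_1$. Hence \eqref{eq:Kunneth} and \ref{S2} for
$\tau$ give
\begin{equation}\label{eq:key}
\Hom(\cP_0(\phi),\cP_1(\psi)[1])=0\qquad\text{for }\phi>\psi.
\end{equation}

\medskip\noindent\textbf{Vanishing of morphisms.}
For \ref{S2}, it is enough to check that $\Hom(\cP_i(\phi),\cP_j(\psi))=0$ when $\phi>\psi$.
For $i=j$ this holds because $-\boxtimes F_j$ is fully faithful. For $(i,j)=(1,0)$ it is
\eqref{eq:Kunneth}, and for $(i,j)=(0,1)$ it is \eqref{eq:key} with $\psi-1$ in place of $\psi$.

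\medskip\noindent\textbf{Harder--Narasimhan filtrations.}
Given $E$, insert the $\tau$-HN filtrations of $p_1E$ and $p_0E$ into \eqref{eq:triangle}.
Allowing zero factors, we may index both by the same sequence $\phi_1>\cdots>\phi_r$, so that
$$
E\in\cP_1(\phi_1)*\cdots*\cP_1(\phi_r)*\cP_0(\phi_1)*\cdots*\cP_0(\phi_r).
$$
By \eqref{eq:key} and \eqref{eq:swap}, we have
$\cP_1(\phi_t)*\cP_0(\phi_s)\subseteq\cP_0(\phi_s)*\cP_1(\phi_t)$ whenever $s<t$. For
$s=1,\ldots,r-1$ in turn, move $\cP_0(\phi_s)$ to the left past
$\cP_1(\phi_r),\ldots,\cP_1(\phi_{s+1})$. The result is \ref{S3}:
$$
E\in\bigl(\cP_1(\phi_1)*\cP_0(\phi_1)\bigr)*\cdots*\bigl(\cP_1(\phi_r)*\cP_0(\phi_r)\bigr)
=\cP(\phi_1)*\cdots*\cP(\phi_r).
$$

\medskip\noindent\textbf{Phases and the support property.}
Let $0\neq E\in\cP(\phi)$. Both summands of $Z(E)$ lie on the ray
$\bR_{\geq0}\,e^{\sqrt{-1}\pi\phi}$, and at least one is nonzero. So $Z(E)$ is a nonzero point
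of this ray, and
$$
|Z(E)|=\sum_{j=0}^1|Z_\tau(p_jE)|\,|Z_\sigma(F_j)|
\geq C_\tau\cdot\min_j|Z_\sigma(F_j)|\cdot\bigl(\|p_0E\|+\|p_1E\|\bigr),
$$
where $C_\tau$ is the constant in \ref{S4} for $\tau$. The last factor is a norm on
$N(X\times\bP^1)\otimes\bR$. Thus \ref{S4} holds, and $(Z,\cP)$ is a stability condition.

\medskip\noindent\textbf{Stable objects.}
For $E\in\cP(\phi)$, the triangle \eqref{eq:triangle} is a short exact sequence in $\cP(\phi)$.
Every simple object of $\cP(\phi)$ therefore has the form $A\boxtimes F_j$ with
$A\in\cQ(\phi-\theta_j)$. Now take any object of this form and a short exact sequence
$$
0\to E'\to A\boxtimes F_j\to E''\to0
$$
in $\cP(\phi)$. Applying $p_{1-j}$ gives a short exact sequence in $\cQ(\phi-\theta_{1-j})$ with
zero middle term, so $E',E''\in\cP_j(\phi)$. Since $-\boxtimes F_j$ is exact and fully faithful,
the subobjects of $A\boxtimes F_j$ in $\cP(\phi)$ correspond to those of $A$ in
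$\cQ(\phi-\theta_j)$. Hence the stable objects of phase $\phi$ are exactly the $A\boxtimes F_j$
with $A$ a $\tau$-stable object of phase $\phi-\theta_j$. As
$A\boxtimes F_j[m]\cong A[m]\boxtimes F_j$, this says that $(Z,\cP)$ is a split product of
$\tau$ and $\sigma$.
\end{proof}

\begin{cor}\label{cor:product}
Let $\sigma_1,\ldots,\sigma_n\in\Stab\Db(\bP^1)$, with at most one of them geometric. Then they
have a split product $\sigma_1\boxtimes\cdots\boxtimes\sigma_n$ on $\Db((\bP^1)^n)$, and it is
the only product-type stability condition with these factors.
\end{cor}

\begin{proof}
Permute the factors so that $\sigma_2,\ldots,\sigma_n$ are algebraic, and apply
Theorem~\ref{thm:step} $n-1$ times, starting from $\tau=\sigma_1$. This gives a split product
$(Z,\cP)$.

Let $(Z',\cP')$ be of product-type with the same factors. External products generate the
Grothendieck group, so $Z'=Z$. The simple objects of $\cP(\phi)$ lie in $\cP'(\phi)$, so
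$\cP(\phi)\subseteq\cP'(\phi)$ for all $\phi$. Uniqueness of HN filtrations forces equality.
\end{proof}

For $(\ba,c)\in\cS_n\times\bC$, define
$$
\sigma_{\ba,c}\coloneqq(\sigma_{a_1}\boxtimes\cdots\boxtimes\sigma_{a_n})\cdot c.
$$
By uniqueness, this is the family constructed in \cite{Fan}, and
$(\sigma_{a_1}\cdot c_1)\boxtimes\cdots\boxtimes(\sigma_{a_n}\cdot c_n)
=\sigma_{\ba,c_1+\cdots+c_n}$. For $n\geq2$, every stable object has a shifted line bundle among
its factors, so no skyscraper sheaf is stable. We now check the topological assertions of
Theorem~\ref{thm:main}. The injectivity argument is essentially that of \cite[Lemma~3.6]{Fan}.

\begin{lemma}\label{lemma:embedding}
The set $\cS_n\subseteq\bC^n$ is a connected topological submanifold with boundary, of real
dimension $2n$. The map $(\ba,c)\mapsto\sigma_{\ba,c}$ and the induced map
$\cS_n\to\Stab\Db((\bP^1)^n)/\bC$ are homeomorphisms onto their images.
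\end{lemma}

\begin{proof}
For $\bk\in\bZ^n$, put $U_\bk=U_{k_1}\times\cdots\times U_{k_n}$. These open sets cover $\bC^n$.

\medskip\noindent\textbf{The set $\cS_n$.}
We have $\cS_1=\bC$, so let $n\geq2$. On $U_\bk$ use the coordinates $\Real w_{k_i}(a_i)$ and
$y_i=\Imag w_{k_i}(a_i)$. There $\cS_n$ is given by $m(y)\geq\pi$, where $m(y)$ is the second
smallest of the $y_i$. Adding $t$ to every $y_i$ adds $t$ to $m(y)$. So
$y\mapsto(y_1-y_n,\ldots,y_{n-1}-y_n,m(y))$ is a homeomorphism of $\bR^n$, and it takes
$\{m\geq\pi\}$ to a half-space. For connectedness, fix $b$ with $\sigma_b$ algebraic. Move the
coordinates of $\ba\in\cS_n$ to $b$ one at a time, starting with the geometric one if there is
one. This path stays in $\cS_n$.

\medskip\noindent\textbf{Continuity.}
The central charge of $\sigma_{\ba,c}$ is continuous in $(\ba,c)$ by the product formula. Let
$\ba,\ba'\in\cS_n$, and suppose that the slicings of $\sigma_{a_i}$ and $\sigma_{a_i'}$ are at
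distance less than $\epsilon$ for all $i$. A $\sigma_{a_i}$-stable object $E_i$ of phase
$\phi_i$ is then an iterated extension of $\sigma_{a_i'}$-stable objects with phases within
$\epsilon$ of $\phi_i$. Since $\boxtimes$ is exact in each variable,
$E_1\boxtimes\cdots\boxtimes E_n$ is an iterated extension of $\sigma_{\ba',0}$-stable objects
with phases within $n\epsilon$ of $\sum_i\phi_i$. All $\sigma_{\ba,0}$-stable objects are such
products, so the slicings of $\sigma_{\ba,0}$ and $\sigma_{\ba',0}$ are at distance at most
$n\epsilon$. As the $\bC$-action is continuous, so is $(\ba,c)\mapsto\sigma_{\ba,c}$.

\medskip\noindent\textbf{The inverse.}
Let $\be_1,\ldots,\be_n$ be the standard basis of $\bZ^n$. Let
$V_\bk\subseteq\Stab\Db((\bP^1)^n)$ be the open set where $\cO(\bk)$ and all $\cO(\bk+\be_i)$ are
stable. By Corollary~\ref{cor:product}, $\sigma=\sigma_{\ba,c}$ lies in $V_\bk$ exactly when
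$\ba\in U_\bk$, and in that case
$$
w_{k_i}(a_i)=\ell_\sigma(\cO(\bk+\be_i))-\ell_\sigma(\cO(\bk)),\qquad
c=\ell_\sigma(\cO(\bk))-\sum_{i=1}^n\ell_{\sigma_{a_i}}(\cO(k_i)).
$$
Each $w_{k_i}$ is a homeomorphism, so these formulae recover $\ba$, and then $c$, continuously
from $\sigma$. Both $V_\bk$ and the first formula are $\bC$-invariant, which gives the statement
for the quotient.
\end{proof}

\subsection{From stable objects to special Lagrangians.}\label{subsec:SG}
It remains to read the description of the stable objects on the mirror side.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lemma:embedding} gives the assertions about $\cS_n$ and the embedding. Let $\bL$ be
$\sigma_{\ba,c}$-stable of phase $\phi$. By Corollary~\ref{cor:product},
$$
\bL\cong\Mir_n(E_1\boxtimes\cdots\boxtimes E_n),\qquad
\phi=\phi_1+\cdots+\phi_n+\frac{\Imag c}{\pi},
$$
where $E_i$ is $\sigma_{a_i}$-stable of phase $\phi_i$. Let $\gamma_i$ be the curve that
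Theorem~\ref{thm:HKK}(ii) provides for $\Mir_1(E_i)$. By Section~\ref{subsec:HMS}, $\bL$ is
represented up to isotopy by $\Gamma=\gamma_1\times\cdots\times\gamma_n$, which is Lagrangian for
the product form $\omega_n$. Since
$\Omega_{\ba,c}=e^c\,\Omega_{a_1}(z_1)\wedge\cdots\wedge\Omega_{a_n}(z_n)$, at each point of
$\Gamma$ we have
$$
\Omega_{\ba,c}(\dot\gamma_1,\ldots,\dot\gamma_n)
=e^c\prod_{i=1}^n\Omega_{a_i}(\dot\gamma_i)\in\bR_{>0}\,e^{\sqrt{-1}\pi\phi}.
$$
So $\Gamma$ is special Lagrangian of phase $\phi$, which proves (ii).

The curves $\gamma_i$ have finite length, so Theorem~\ref{thm:HKK}(i) and Fubini's theorem give
$$
Z_{\sigma_{\ba,c}}(\bL)=e^c\prod_{i=1}^nZ_{\sigma_{a_i}}(E_i)
=e^c\prod_{i=1}^n\int_{\gamma_i}\Omega_{a_i}
=\int_\Gamma\Omega_{\ba,c}=\int_{[\bL]}\Omega_{\ba,c}.
$$
Both ends of this equation are additive in exact triangles, and every object is an iterated
extension of stable ones. This proves (i).
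\end{proof}

\end{document}
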